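\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\urc}{\mathcal{U}_{r,c}}
\newcommand{\cmax}{\|C\|_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}

\title{A Polylogarithmic-Depth Parallel Algorithm for Rectangular\\ Optimal Transport in Nearly Linear Work}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

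\begin{abstract}
Optimal transport can be solved to additive error $\epsilon$ with nearly linear work and $\tO(1/\epsilon)$ parallel depth \cite{BJKS18,JST19}. We show that polylogarithmic depth suffices once one marginal has moderately larger support than the other. For $n$ sources, $k$ sinks, arbitrary marginals and arbitrary costs in $[0,1]$, we give a randomized algorithm with depth $\mathrm{polylog}(nk/\epsilon)$ and work
\[
\tO\big(nk+(k\min\{k,1/\epsilon\})^{\omega}\big),
\]
where $\omega$ is an exponent of matrix multiplication. With the current bound on $\omega$, the work is nearly linear in the input size, up to $\mathrm{poly}(1/\epsilon)$, when $n\ge k^{1.251}$. When $n\ge k^{3.501}$ it is $\tO(nk)$ for every accuracy, and integer instances are solved exactly. The algorithm samples sources, finds optimal prices for the sample by inverting a block Toeplitz matrix, and turns those prices into a flow for all the sources by one undirected routing. Nearly linear work at this depth for square instances remains open.
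\end{abstract}

\section{Introduction}

Optimal transport is a standard way of comparing and coupling distributions in learning and statistics. Often one distribution has much larger support than the other, as when data points are assigned to balanced clusters or a large sample is transported to a few sites.

Given $r\in\Delta^n$, $c\in\Delta^k$ and costs $C\in\R_{\ge0}^{n\times k}$, the problem is
\begin{equation}\label{eq:ot}
\min_{X\in\urc}\ip{C}{X},\qquad \urc=\{X\in\R_{\ge0}^{n\times k}: X\1=r,\ X^\top\1=c\}.
\end{equation}
We call rows \emph{sources} and columns \emph{sinks}, and write $\opt$ for the value of \eqref{eq:ot}. An \emph{$\epsilon$-approximate plan} is a member of $\urc$ of cost at most $\opt+\epsilon$.

Jambulapati, Sidford and Tian \cite{JST19} find such a plan in $\tO(\cmax/\epsilon)$ parallel iterations of linear work. Algebraic algorithms for matching have polylogarithmic depth, but multiply matrices whose dimension is at least the number of sources. This paper asks when nearly linear work and polylogarithmic depth can be had together.

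\subsection{Our Contributions}

Let $\omega\ge2$ be a constant such that $N\times N$ matrices over $\F_2$ can be multiplied by a bilinear algorithm with $O(N^\omega)$ work and $O(\log N)$ depth. Any $\omega>9/4$ will do \cite{Ope26,ABZ26}.

\begin{theorem}[Main result]\label{thm:main}
There is a randomized algorithm which, with high probability, returns an $\epsilon$-approximate plan for \eqref{eq:ot} and a dual solution certifying its accuracy. It has depth $\tO(1)$ and work
\[
\tO\Big(nk+\big(k\cdot\min\{k,\lceil\cmax/\epsilon\rceil\}\big)^{\omega}\Big),
\]
where $\tO$ hides factors polylogarithmic in $n$, $k$ and $\cmax/\epsilon$.
\end{theorem}

The theorem assumes nothing about the costs or the marginals. It has three consequences.
\begin{itemize}
\item If $n\ge k^{\omega-1}$, the work is $\tO(nk)\cdot\mathrm{poly}(\cmax/\epsilon)$, which is nearly linear in the sense of \cite{JST19}. The dependence of the depth on $1/\epsilon$ drops from linear to polylogarithmic.
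\item If $n\ge k^{2\omega-1}$, the work is $\tO(nk)$ at every accuracy. Integer instances are then solved exactly, with work and depth both optimal up to logarithmic factors (Corollary~\ref{cor:exact}).
\item For earth mover's distance on an $n$-point metric of diameter $1$, the work is $\tO(n^2)$ whenever the $\epsilon$-packing number is at most $\epsilon n^{2/\omega}$ (Corollary~\ref{cor:metric}).
\end{itemize}

The result falls short of the general square case. For $n=k$ the bound is nearly linear only if $\omega=2$. Extending the first consequence to $n\ge k^{1+\beta}$ for every $\beta>0$ would essentially settle that case, since sources can be duplicated. The result is also asymptotic, and we make no claim about practical performance.

Three ideas give the stated exponents. First, to reduce an excess of mass $F$, we sample at the coarse unit $F/\tO(k)$. The sampled problem then routes only $\tO(k)$ units. Second, we encode the sample so that all the units passing through one sink share a Toeplitz block. This lets us handle capacities and costs together. Third, the coarse sample need not predict the marginals well in $\ell_1$. It does predict the flow across every cut, up to a small relative error and a small fraction of $F$. The remaining error can therefore be repaired by \emph{undirected} routing, which has polylogarithmic depth.

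\subsection{Previous Work}

{\bf Optimal transport.} Sinkhorn's algorithm \cite{Cut13,AWR17} needs $\tO(1/\epsilon^2)$ iterations \cite{DGK18}. The parallel algorithms of \cite{Qua19,LRZ22} have the same dependence on $\epsilon$. Depth $\tO(1/\epsilon)$ was obtained through matrix scaling \cite{BJKS18} and through area-convexity \cite{JST19}. Exact minimum-cost flow takes almost linear \cite{CKL22}, and now nearly linear \cite{Wic26}, sequential time. The work-efficient parallel algorithm of \cite{BGJV25} has depth $\tO(\sqrt n)$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Reference}&\textbf{Work}&\textbf{Depth}&\textbf{Approach}\\\hline\hline
\cite{AWR17,DGK18}&$nk/\epsilon^2$&$1/\epsilon^2$&Sinkhorn\\\hline
\cite{BJKS18}&$nk/\epsilon$&$1/\epsilon$&Matrix scaling\\\hline
\cite{JST19}&$nk/\epsilon$&$1/\epsilon$&Dual extrapolation\\\hline
\cite{BGJV25}&$nk+n^{1.5}$&$\sqrt n$&Interior point\\\hline
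This work&$nk+(k/\epsilon)^\omega$&$1$&Sampling and algebra\\\hline
This work&$nk+k^{2\omega}$&$1$&Sampling and algebra\\\hline
\end{tabular}
\caption{Parallel bounds for $n\ge k$ and $\cmax=1$, without logarithmic factors.}
\end{table}

{\bf Few sinks.} The closest earlier work is by Tokuyama and Nakano \cite{TN92}. Their randomized sequential algorithm takes $O(nk)$ time when $n>k^5\log^3k$ and the supplies have polynomial ratio. Learning prices from a sample is also familiar from online allocation \cite{DH09}. One would expect such sampling, followed by an off-the-shelf parallel matching algorithm, to give polylogarithmic depth when $n$ is a large enough power of $k$. We have not found this in print. Most of our effort goes into making the power small.

{\bf Algebraic algorithms.} Matching is in RNC \cite{KUW86,MVV87}, and $N^\omega$ processors suffice for perfect matching on $N$ vertices \cite{San08}. We borrow several ideas from this area: costs as exponents of a formal variable \cite{KUW86,San09}, unfolding of small weights \cite{KLST01}, transfer matrices of random network codes \cite{CLL13}, and dual solutions read from null vectors \cite{Che97}. Newton iteration on displacement generators is standard for structured matrices \cite{Pan01}.

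{\bf Undirected flows.} We use the parallel congestion approximators of \cite{AKL24}, which build on \cite{She13,RST14}, and the Euler-tour rounding technique of \cite{Coh95}.

\section{Overview}

Section~\ref{sec:pd} reduces Theorem~\ref{thm:main} to a single step, which either routes excess mass cheaply or improves the dual. Section~\ref{sec:notation} collects notation and cited tools. Section~\ref{sec:main} implements the step. From now on $\cmax\le1$, $\epsilon<1/2$ and $k\ge2$.

\subsection{Primal-dual formulation}\label{sec:pd}

For prices $y\in\R^k$, define the dual objective and the slacks
\[
g(y)=\sum_i r_i\min_l(C_{il}-y_l)+\ip{c}{y},\qquad s_{ij}=C_{ij}-y_j-\min_l(C_{il}-y_l)\ge0.
\]
A \emph{pseudo-plan} is a matrix $X\ge0$ with $X\1=r$. Its \emph{imbalance} is $b=X^\top\1-c$, and its \emph{excess} is $F(X)=\frac12\|b\|_1$. Expanding the definitions gives, for every pseudo-plan and every $\Delta\in\R^k$,
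\begin{align}
\ip{C}{X}&=g(y)+\ip{s}{X}+\ip{b}{y},\label{eq:gap}\\
g(y+\Delta)-g(y)&=-\ip{b}{\Delta}-\sum_{i,j}X_{ij}\max_l(\Delta_l-\Delta_j-s_{il}).\label{eq:gain}
\end{align}
In particular $g(y)\le\opt$.

We can always arrange that $\max y-\min y\le1$. Raising every price below $\max y-1$ to that value changes none of the minima in $g$, so it does not decrease $g$. We call this \emph{normalizing} $y$. A pseudo-plan is \emph{sparse} if it has $O((n+k)\log(nk/\epsilon))$ nonzero entries.

\begin{theorem}[Route or improve]\label{thm:step}
Given $y$, a number $\lambda>0$ and a sparse pseudo-plan $X$ of excess $F>\epsilon/4$, Algorithm~\ref{alg:step} returns one of the following with probability at least $1/2$:
\begin{enumerate}
\item prices $y'$ with $g(y')\ge g(y)+\lambda F/2$;
\item a sparse pseudo-plan $X'$ with $F(X')\le\frac{31}{32}F$ and $\ip{s}{X'}\le\ip{s}{X}+2\lambda F$.
\end{enumerate}
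It has depth $\tO(1)$ and work $\tO(nk+(kH)^\omega)$, where $H=\min\{k,\lceil1/F\rceil\}$.
\end{theorem}

Both outcomes can be checked in $O(nk)$ work. Running logarithmically many copies in parallel therefore makes the step succeed with high probability.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lceil32\ln(4/\epsilon)\rceil$, and start with $y=0$ and $\gamma=1$. An \emph{attempt} begins by sending each source to a sink of zero slack. While the excess $F$ is above $\epsilon/4$, it applies Theorem~\ref{thm:step} with $\lambda=\gamma/F$. If new prices are returned, we normalize them and begin a new attempt.

Otherwise the attempt \emph{succeeds} within $L$ steps, with $F(X)\le\epsilon/4$ and $\ip{s}{X}\le2L\gamma$. Since $y$ is normalized, $\ip{b}{y}\le F(X)$. By \eqref{eq:gap} and Lemma~\ref{lem:round}, rounding gives $\hat X\in\urc$ with
\[
\opt\le\ip{C}{\hat X}\le g(y)+2L\gamma+\epsilon/2.
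\]
If $2L\gamma\le\epsilon/2$, we return $\hat X$ and $y$. If not, the display gives $\opt-g(y)\le4L\gamma$, and we halve $\gamma$.

Thus $\opt-g(y)\le8L\gamma$ whenever a value of $\gamma$ is first used; this also holds at the start. Each unsuccessful attempt raises $g$ by at least $\gamma/2$, so there are at most $16L$ of them for each $\gamma$. There are $O(\log(1/\epsilon))$ values of $\gamma$, and hence $O(\log^3(1/\epsilon))$ steps in all. In each step, $H\le\min\{k,\lceil4/\epsilon\rceil\}$.
\end{proof}

\subsection{Notation}\label{sec:notation}

We count work and depth on a PRAM with real arithmetic, including floors, exponentials, logarithms and uniform random numbers. We write $[k]=\{1,\dots,k\}$, $x_+=\max\{x,0\}$ and $d(S)=\sum_{j\in S}d_j$.

A flow on $[k]$ is a matrix $f\in\R_{\ge0}^{k\times k}$. Its divergence is $(\dv f)_j=\sum_l(f_{jl}-f_{lj})$, and $f^{\mathrm{out}}(S)=\sum_{j\in S,\,l\notin S}f_{jl}$. For symmetric capacities $\kappa$ we write $\kappa(S)=\kappa^{\mathrm{out}}(S)$. A \emph{hierarchy} is a rooted tree of subsets of $[k]$ whose root is $[k]$, whose leaves are the singletons, and in which each non-leaf is partitioned by its children.

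We use two cited tools. The first combines the congestion approximator of \cite{AKL24} with that paper's parallel implementation of Sherman's routing algorithm.

\begin{fact}[Undirected routing, \cite{AKL24}]\label{fact:route}
There is $\alpha=\mathrm{polylog}(k)\ge1$ with the following property. Let $\kappa$ be symmetric positive capacities on $[k]$ with ratio $k^{O(1)}$. In $\tO(k^2)$ work and $\tO(1)$ depth one can compute a hierarchy of polylogarithmic height. Given $d$ with $|d(S)|\le\rho\kappa(S)$ for every set $S$ of the hierarchy, one can compute within the same bounds a flow $\psi\le\alpha\rho\kappa$ with $\dv\psi=d$. The procedure succeeds with probability at least $9/10$.
\end{fact}

\begin{fact}[Linear algebra, \cite{KP92,CK91}]\label{fact:la}
Let $\F$ be a field of characteristic $2$ and of sufficiently large polynomial size. The inverse of a nonsingular $N\times N$ matrix, and a basis of the kernel of any $N\times N$ matrix, can be computed with high probability in $\tO(N^\omega)$ work and $\tO(1)$ depth. Two $N\times N$ polynomial matrices of degree $d$ can be multiplied in $\tO(N^\omega d)$ work and $\tO(1)$ depth.
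\end{fact}

\section{Main Algorithm}\label{sec:main}

This section proves Theorem~\ref{thm:step}. Section~\ref{sec:unit} solves a small integer problem by linear algebra. Section~\ref{sec:sample} samples such a problem from $X$, and Section~\ref{sec:extend} transfers its solution back. Proofs not given here are in Appendix~\ref{app:main}.

\subsection{Unit Instances}\label{sec:unit}

\begin{definition}[Unit instance]
A unit instance consists of supplies and demands $\hat p,\hat q\in\mathbb{Z}_{\ge0}^k$, each of sum at most $K$, an integer reward $W\ge1$, and at most $N$ \emph{atoms}. Atom $a$ has a tail $t(a)\in[k]$ and integer costs $w_{al}\ge0$ for $l\in[k]$, with $w_{a,t(a)}=0$.

A \emph{solution} picks a head $l(a)$ for every atom. The atom is \emph{used} if $l(a)\ne t(a)$, and then carries one unit from its tail to its head. The resulting flow $\hat f$ must satisfy $\dv\hat f=p'-q'$ for chosen integer vectors $0\le p'\le\hat p$ and $0\le q'\le\hat q$. The \emph{profit} is $W\|q'\|_1-\sum_aw_{a,l(a)}$, and $V$ denotes the maximum profit.
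\end{definition}

Deleting a cycle of used atoms does not lower the profit. So some optimal solution is a union of at most $K$ simple paths. For $\pi\in\Pi=\{0,\dots,W\}^k$, call $\pi_l-\pi_{t(a)}-w_{al}$ the \emph{gain} of head $l$ for atom $a$. Let $\phi_a(\pi)\in[0,W]$ be the largest gain, and put
\[
D(\pi)=\ip{\hat p}{\pi}+\ip{\hat q}{W\1-\pi}+\sum_a\phi_a(\pi).
\]

\begin{lemma}[Duality]\label{lem:dual}
We have $V=\min_\Pi D$. For every minimizer of $D$ and every optimal solution, each atom's head has the largest gain. If $V_j$ is the maximum profit after adding one unit of demand at $j$, then $\pi_j=W-(V_j-V)$ defines a minimizer of $D$.
\end{lemma}

\begin{proposition}[Prices for a unit instance]\label{prop:core}
Suppose $K\ge k$, and let $h=\min\{K,\lceil(N+K+k)/k\rceil\}$. With probability at least $19/20$, a minimizer of $D$ can be found in depth $\tO(1)$ and work
\[
\tO\big(Nk+(kh)^\omega+K^\omega hW+(KW)^\omega\big),
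\]
where $\tO$ hides factors polylogarithmic in $N$, $K$ and $W$.
\end{proposition}

The algorithm finds only prices. Optimal solutions of unit instances appear in our analysis, but are never computed.

\subsection{Sampling}\label{sec:sample}

Fix the input of Theorem~\ref{thm:step}. Write $b=p-q$ with $p=b_+$ and $q=(-b)_+$, so that $\|p\|_1=\|q\|_1=F$. For a large absolute constant $C_0$, set
\begin{equation}\label{eq:param}
\begin{gathered}
\eta=\frac1{1000\alpha},\qquad \Lambda=C_0\ln k,\qquad B=\lceil\Lambda/\eta\rceil,\qquad W=24BH,\\
K=\lceil3\eta^{-2}k\ln(16(W+1))\rceil,\qquad u=F/K,\qquad \delta=\lambda/W.
\end{gathered}
\end{equation}
Here $u$ is the unit of mass and $\delta$ is the unit of cost. We have $K=\tO(k)$, $W=\tO(H)$ and $k\le\eta K$. We choose $C_0$ so that
\begin{equation}\label{eq:Lambda}
4k^3Ke^{-\Lambda}\le\eta.
\end{equation}
This is possible because $K$ depends only logarithmically on $C_0$.

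\paragraph{Discarding irrelevant mass.} A \emph{piece} is a pair $(i,j)$ with $X_{ij}>0$. For each ordered pair $j\ne l$, sort the pieces of column $j$ by $s_{il}$ and select the first $2F$ of their mass, or all of it if there is less. Let $Y_{ij}$ be the largest amount of piece $(i,j)$ selected for any $l$. Then $Y\le X$, the total mass of $Y$ is at most $\min\{1,2k^2F\}$, and
\begin{equation}\label{eq:kernel}
Y_{ij}<X_{ij}\quad\Longrightarrow\quad\sum_{i':\,s_{i'l}\le s_{il}}Y_{i'j}\ge2F\quad\text{for all }l\ne j.
\end{equation}

\paragraph{Two unit instances.} Let $N=\lceil\sum_{i,j}Y_{ij}/u\rceil$, so that $N\le K\min\{\lceil1/F\rceil,2k^2\}$. Make $N$ independent draws. Each draw yields piece $(i,j)$ with probability $Y_{ij}/(Nu)$, and nothing with the remaining probability.

A draw of $(i,j)$ creates an atom $a$ with tail $j$ and independent standard Gumbel variables $\xi_{a1},\dots,\xi_{ak}$. For $l\ne j$ it has two costs,
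\[
w_{al}=\lfloor s_{il}/\delta\rfloor,\qquad w'_{al}=\big\lceil s_{il}/\delta+B-(\xi_{al}-\xi_{aj})/\eta\big\rceil.
\]
With $\hat p=\lfloor p/u\rfloor$, $\hat q=\lfloor q/u\rfloor$ and reward $W$, these define the \emph{plain} and the \emph{noisy} instance. Their values are $V$ and $V'$. Below, $D$ and $\phi_a$ refer to the plain instance. The plain instance underestimates costs, as a dual certificate requires. The noisy instance makes the choice of head a smooth function of the prices.

For $\pi\in\Pi$ and a piece $(i,j)$, define scores and probabilities
\begin{equation}\label{eq:softmax}
\theta_j=0,\qquad\theta_l=\pi_l-\pi_j-s_{il}/\delta-B\quad(l\ne j),\qquad
\sigma_{ij}(l)=\frac{e^{\eta\theta_l}}{\sum_{l'}e^{\eta\theta_{l'}}}.
\end{equation}
For an atom $a$ drawn from this piece, let $m_a(S)=\max_{l\in S}(\theta_l+\xi_{al}/\eta)$. The following sums over atoms are our \emph{statistics}. They are indexed by $\pi\in\Pi$, $j\in[k]$ and nonempty $S\subsetneq[k]$:
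\begin{enumerate}
\item[(a)] $\sum_a\phi_a(\pi)/W$;
\item[(b)] the number of atoms with tail $j$ and $\phi_a(\pi)>0$;
\item[(c)] the number of atoms with tail in $S$ and $m_a(S^c)\ge m_a(S)-1$;
\item[(d)] the number of atoms with tail in $S$ and $m_a(S^c)>m_a(S)+1$.
\end{enumerate}

\begin{lemma}[Good samples]\label{lem:good}
With probability at least $3/4$, the sample is \emph{good}: every statistic $Z$ satisfies $|Z-\mathbb{E}Z|\le\eta\,\mathbb{E}Z+\eta K$, and $0\le w'_{al}\le w_{al}+3B$ for all $a,l$.
\end{lemma}

\begin{lemma}[Small value improves the dual]\label{lem:small}
Suppose the sample is good and $V\le KW/4$. Then every minimizer $\pi$ of $D$ satisfies $g(y+\delta\pi)\ge g(y)+\lambda F/2$.
\end{lemma}

\subsection{From Sampled Prices to a Flow}\label{sec:extend}

Suppose now that $V>KW/4$, and let $\pi$ be optimal prices for the \emph{noisy} instance. Piece $(i,j)$ \emph{offers} to move mass $Y_{ij}\sigma_{ij}(l)$ to each $l\ne j$ such that
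\begin{equation}\label{eq:offer}
s_{il}\le\delta(\pi_l-\pi_j).
\end{equation}
Let $f_{jl}$ be the total mass offered from $j$ to $l$. Define
\[
\kappa_{jl}=f_{jl}+f_{lj}+\frac{F}{100k^2},\qquad d=b-\tfrac12\dv f.
\]
Accepting half of every offer would leave imbalance $d$, whose $\ell_1$ norm may be much larger than $F$. However, accepting half leaves room to adjust each offer in either direction. The next lemma shows that this room is enough.

\begin{lemma}[Large value gives routable imbalance]\label{lem:large}
Suppose the sample is good and $V>KW/4$. Then $d=d^*+e^*$, where $\|e^*\|_1\le(\frac{15}{8}+6\eta)F$ and $|d^*(S)|\le\frac32\eta\,\kappa(S)$ for all $S\subseteq[k]$.
\end{lemma}

The algorithm does not know this decomposition. It can nevertheless compete with it, with no loss in the $\ell_1$ term.

\begin{lemma}[Routing with a remainder]\label{lem:remainder}
Let $\kappa$ be as in Fact~\ref{fact:route}, and suppose $d=d^*+e^*$ with $|d^*(S)|\le\rho\kappa(S)$ for all $S\subseteq[k]$. Given only $\kappa$, $d$ and $\rho$, we can find a flow $\psi\le\alpha\rho\kappa$ with $\|d-\dv\psi\|_1\le\|e^*\|_1$. This takes $\tO(k^2)$ work and $\tO(1)$ depth, and succeeds with probability at least $9/10$.
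\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
With probability at least $1-\frac14-\frac2{20}-\frac1{10}>\frac12$, the sample is good and all subroutines succeed. Assume this. Proposition~\ref{prop:core} gives a minimizer of $D$, and hence $V$. If $V\le KW/4$, Lemma~\ref{lem:small} gives the first outcome.

Otherwise we solve the noisy instance and form $f$, $\kappa$ and $d$. The capacities have ratio $O(k^4)$, since the total mass of $f$ is at most $2k^2F$. Lemmas~\ref{lem:large} and~\ref{lem:remainder}, with $\rho=\frac32\eta$, give a flow $\psi\le\kappa/2$.

Truncate each $\psi_{jl}$ at $(f_{jl}+f_{lj})/2$. This changes each entry by at most $F/(200k^2)$, and so changes $\dv\psi$ by at most $F/100$ in $\ell_1$. With the truncated flow, put
\begin{equation}\label{eq:x}
x_{jl}=\big(\tfrac12(f_{jl}-f_{lj})+\psi_{jl}-\psi_{lj}\big)_+.
\end{equation}
Then $0\le x\le f$ and $\dv x=\frac12\dv f+\dv\psi$.

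Accept the fraction $x_{jl}/f_{jl}$ of every offer from $j$ to $l$. No piece offers more than its mass, so the result is a pseudo-plan. Its imbalance is $b'=b-\dv x=d-\dv\psi$, and
\[
\|b'\|_1\le\Big(\frac{15}8+6\eta+\frac1{100}\Big)F\le1.9F.
\]
By \eqref{eq:offer} and $s\ge0$, the quantity $\ip{s}{X}$ grows by at most
\[
\delta\sum_{j,l}x_{jl}(\pi_l-\pi_j)=\delta\ip{b'-b}{\pi}\le\frac{\delta W}{2}\|b'-b\|_1\le2\lambda F.
\]
Here we used that $b'-b$ sums to zero and $\pi\in[0,W]^k$. Finally, Lemma~\ref{lem:sparse} makes the pseudo-plan sparse, adding at most $\epsilon/400\le F/100$ to its excess. The new excess is at most $0.96F\le\frac{31}{32}F$.

It remains to count the work. There are $\tO(n+k)$ pieces, each compared with $k$ sinks. Forming $Y$, the offers and the new pseudo-plan therefore takes $\tO(nk+k^2)$ work. The sample has size $Nk=\tO(k^2\min\{1/F,k^2\})=\tO(k^2H^2)$. In Proposition~\ref{prop:core} we have $K=\tO(k)$ and $h,W=\tO(H)$, so each call costs $\tO((kH)^\omega)$. Every operation has depth $\tO(1)$.
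\end{proof}

\section{Rounding to $\urc$}\label{sec:round}

We need two rounding procedures. The first is a special case of the rounding in \cite{AWR17}. The second follows the method of \cite{Coh95}. All proofs for this section are in Appendix~\ref{app:round}.

\begin{lemma}[Feasibility]\label{lem:round}
Given a pseudo-plan $X$, we can find $\hat X\in\urc$ with $\ip{C}{\hat X}\le\ip{C}{X}+F(X)$ in $O(nk)$ work and $\tO(1)$ depth.
\end{lemma}

\begin{lemma}[Sparsity]\label{lem:sparse}
Given a pseudo-plan $X$ and prices $y$, we can find a sparse pseudo-plan $X'$ with $\ip{s}{X'}\le\ip{s}{X}$ and $F(X')\le F(X)+\epsilon/400$ in $\tO(nk)$ work and $\tO(1)$ depth.
\end{lemma}

\begin{corollary}[Exact solutions]\label{cor:exact}
Suppose the supplies and the demands are nonnegative integers, each summing to $U$, and the costs are integers in $[0,U]$. With high probability, an optimal integral plan can be found in $\mathrm{polylog}(nkU)$ depth and $(nk+k^{2\omega})\,\mathrm{polylog}(nkU)$ work.
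\end{corollary}

\begin{corollary}[Square metric instances]\label{cor:metric}
Let $C$ be the distance matrix of an $n$-point metric of diameter at most $1$. Suppose every set of points at pairwise distance more than $\epsilon$ has size at most $P$. With high probability, a $3\epsilon$-approximate plan can be found in $\tO(1)$ depth and $\tO(n^2+(P/\epsilon)^\omega)$ work.
\end{corollary}

\begin{thebibliography}{BGJV25}
\small
\bibitem[ABZ26]{ABZ26} A. Amanov, M. van den Berg, J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
\bibitem[AKL+24]{AKL24} A. Agarwal, S. Khanna, H. Li, P. Patil, C. Wang, N. White, P. Zhong. Parallel approximate maximum flows in near-linear work and polylogarithmic depth. SODA, 2024.
\bibitem[AWR17]{AWR17} J. Altschuler, J. Weed, P. Rigollet. Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. NIPS, 2017.
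\bibitem[BGJV25]{BGJV25} J. van den Brand, H. Gholizadeh, Y. Jiang, T. de Vos. Parallel minimum cost flow in near-linear work and square root depth for dense instances. arXiv:2503.13274, 2025.
\bibitem[BJKS18]{BJKS18} J. Blanchet, A. Jambulapati, C. Kent, A. Sidford. Towards optimal running times for optimal transport. arXiv:1810.07717, 2018.
\bibitem[Che97]{Che97} J. Cheriyan. Randomized $\tO(M(|V|))$ algorithms for problems in matching theory. SIAM J. Comput., 1997.
\bibitem[CK91]{CK91} D. Cantor, E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. Acta Informatica, 1991.
\bibitem[CKL+22]{CKL22} L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS, 2022.
\bibitem[CLL13]{CLL13} H. Cheung, L. Lau, K. Leung. Graph connectivities, network coding, and expander graphs. SIAM J. Comput., 2013.
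\bibitem[Coh95]{Coh95} E. Cohen. Approximate max-flow on small depth networks. SIAM J. Comput., 1995.
\bibitem[Cut13]{Cut13} M. Cuturi. Sinkhorn distances: lightspeed computation of optimal transport. NIPS, 2013.
\bibitem[DGK18]{DGK18} P. Dvurechensky, A. Gasnikov, A. Kroshnin. Computational optimal transport: complexity by accelerated gradient descent is better than by Sinkhorn's algorithm. ICML, 2018.
\bibitem[DH09]{DH09} N. Devanur, T. Hayes. The adwords problem: online keyword matching with budgeted bidders under random permutations. EC, 2009.
\bibitem[JST19]{JST19} A. Jambulapati, A. Sidford, K. Tian. A direct $\tO(1/\epsilon)$ iteration parallel algorithm for optimal transport. arXiv:1906.00618, 2019.
\bibitem[KLST01]{KLST01} M.-Y. Kao, T.-W. Lam, W.-K. Sung, H.-F. Ting. A decomposition theorem for maximum weight bipartite matchings. SIAM J. Comput., 2001.
\bibitem[KP92]{KP92} E. Kaltofen, V. Pan. Processor-efficient parallel solution of linear systems II: the positive characteristic and singular cases. FOCS, 1992.
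\bibitem[KUW86]{KUW86} R. Karp, E. Upfal, A. Wigderson. Constructing a perfect matching is in random NC. Combinatorica, 1986.
\bibitem[LRZ22]{LRZ22} N. Lahn, S. Raghvendra, K. Zhang. A push-relabel based additive approximation for optimal transport. arXiv:2203.03732, 2022.
\bibitem[MVV87]{MVV87} K. Mulmuley, U. Vazirani, V. Vazirani. Matching is as easy as matrix inversion. Combinatorica, 1987.
\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.
\bibitem[Pan01]{Pan01} V. Pan. \emph{Structured Matrices and Polynomials}. Birkh\"auser, 2001.
\bibitem[Qua19]{Qua19} K. Quanrud. Approximating optimal transport with linear programs. SOSA, 2019.
\bibitem[RST14]{RST14} H. R\"acke, C. Shah, H. T\"aubig. Computing cut-based hierarchical decompositions in almost linear time. SODA, 2014.
\bibitem[San08]{San08} P. Sankowski. Processor efficient parallel matching. Theory Comput. Syst., 2008.
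\bibitem[San09]{San09} P. Sankowski. Maximum weight bipartite matching in matrix multiplication time. Theoret. Comput. Sci., 2009.
\bibitem[She13]{She13} J. Sherman. Nearly maximum flows in nearly linear time. FOCS, 2013.
\bibitem[TN92]{TN92} T. Tokuyama, J. Nakano. Efficient algorithms for the Hitchcock transportation problem. SODA, 1992.
\bibitem[Wic26]{Wic26} A. Wice. Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496, 2026.
\end{thebibliography}

\appendix

\section{Algorithm}

\begin{algorithm}[H]
\caption{$\texttt{Transport}(C,r,c,\epsilon)$}
\begin{algorithmic}[1]
\STATE $y\gets0$, $\gamma\gets1$, $L\gets\lceil32\ln(4/\epsilon)\rceil$.
\STATE Let $X$ send each source to a sink of zero slack under $y$.\label{line:attempt}
\WHILE{$F(X)>\epsilon/4$}
\STATE Run $O(\log(nk/\epsilon))$ copies of $\texttt{Step}(X,y,\gamma/F(X))$ and keep a verified output.
\STATE If it is $X'$, set $X\gets X'$. If it is $y'$, set $y$ to the normalization of $y'$ and go to line~\ref{line:attempt}.
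\ENDWHILE
\STATE If $2L\gamma>\epsilon/2$, set $\gamma\gets\gamma/2$ and go to line~\ref{line:attempt}.
\STATE Round $X$ by Lemma~\ref{lem:round} and return it together with $y$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\texttt{Step}(X,y,\lambda)$}\label{alg:step}
\begin{algorithmic}[1]
\STATE Set the parameters \eqref{eq:param}, form $Y$ and draw the atoms. Fail if some $w'_{al}<0$.
\STATE Find optimal prices $\pi$ for the plain instance by Proposition~\ref{prop:core}.
\STATE If $D(\pi)\le KW/4$, return $y+\delta\pi$.
\STATE Find optimal prices for the noisy instance. Form the offers, $f$, $\kappa$ and $d$.
\STATE Compute $\psi$ by Lemma~\ref{lem:remainder} with $\rho=\frac32\eta$, truncate it, and form $x$ by \eqref{eq:x}.
\STATE Accept the fraction $x_{jl}/f_{jl}$ of each offer from $j$ to $l$.
\STATE Sparsify the result by Lemma~\ref{lem:sparse} and return it.
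\end{algorithmic}
\end{algorithm}

\section{Missing proofs from Section~\ref{sec:main}}\label{app:main}

\subsection{Unit Instances}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
By flow conservation, for every $\pi$ the profit of a solution equals
\[
\ip{p'}{\pi}+\ip{q'}{W\1-\pi}+\sum_a\big(\pi_{l(a)}-\pi_{t(a)}-w_{a,l(a)}\big).
\]
This is at most $D(\pi)$, and equality forces every atom to take a head of largest gain.

Treating each atom as a vertex of unit capacity makes the problem a network flow, so its linear relaxation is integral. The dual of the relaxation minimizes $\ip{\hat p}{\pi_+}+\ip{\hat q}{(W\1-\pi)_+}+\sum_a\phi_a(\pi)$ over $\R^k$. Since $w\ge0$, clipping $\pi$ to $[0,W]^k$ increases no term. Hence $V$ is the minimum of $D$ over this real box.

Write $\phi_a(\pi)=\max_l(\pi_l-w_{al})-\pi_{t(a)}$. As the costs are integers, $D(\pi)=\mathbb{E}\,D(\lfloor\pi+\vartheta\1\rfloor)$ for $\vartheta$ uniform in $[0,1)$. So the minimum is attained in $\Pi$. This remains true when one coordinate is fixed to an integer.

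The same formula for $\phi_a$ shows that $D(\pi\vee\pi')+D(\pi\wedge\pi')\le D(\pi)+D(\pi')$. Thus $D$ has a coordinatewise greatest minimizer $\pi^\circ$ in $\Pi$.

Fix $j$, and let $\Phi(t)$ be the minimum of $D$ on the box subject to $\pi_j=t$. The function $\Phi$ is convex, is at least $V$, and equals $V$ at $\pi^\circ_j$. If $\pi^\circ_j<W$, then $\Phi(\pi^\circ_j+1)\ge V+1$ by integrality. It follows that $\Phi(t)\ge V+t-\pi^\circ_j$ for all integers $t\in[0,W]$. Duality for the instance with one more unit of demand now gives
\[
V_j=\min_{t\in\{0,\dots,W\}}\big(\Phi(t)+W-t\big)=V+W-\pi^\circ_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
{\bf Junctions.} Create an \emph{entry} for each unit of supply and an \emph{exit} for each unit of demand. At each $j\in[k]$ create one further exit, its \emph{probe}. Entries, atoms and exits are \emph{elements}.

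If $h=K$, give each $j\in[k]$ a single \emph{junction}. Otherwise, divide the exits at $j$ and the atoms with tail $j$ into as few groups of size at most $h$ as possible, and give $j$ one junction for each group. In both cases there are $m\le2k$ junctions. Each atom or exit $e$ leaves from one junction $J(e)$.

An entry at $j$ may enter any junction of $j$ at cost $0$. An atom $a$ may enter any junction of $l\ne t(a)$ at cost $w_{al}$. Write $w_{eJ}$ for these costs. A \emph{routing} chooses some elements, and a junction for each chosen entry or atom to enter. It must have the same number of chosen elements entering and leaving each junction, and this number must be at most $h$.

Every routing gives a solution of the same cost. Conversely, every solution made of at most $K$ simple paths gives a routing. If $h=K$, each junction is visited at most $K$ times. If $h<K$, each path enters the junction from which its next element leaves, and at most $h$ elements leave any junction. So the best routing without probes has profit $V$, and the best routing allowed the probe of $j$ has profit $V_j$.

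{\bf The matrix.} Take a variable $x_e$ for each element, a variable $\beta_{eJ}$ for each junction $J$ that $e$ may enter, and a variable $z$. Let $v(x)=(1,x,\dots,x^{h-1})^\top$, and let $\mathbf e_J$ be the unit vector of junction $J$. Define columns for entries and atoms, and rows for atoms and exits, by
\[
\mathbf b_e=v(x_e)\otimes\sum_J\beta_{eJ}z^{w_{eJ}}\mathbf e_J,\qquad
\mathbf a_e=\big(v(x_e^{-1})\otimes\mathbf e_{J(e)}\big)^\top.
\]
Put
\[
M=I-\sum_{\text{atoms }e}\mathbf b_e\mathbf a_e,\qquad
T_{ee'}=\mathbf a_eM^{-1}\mathbf b_{e'}\quad(e\text{ an exit},\ e'\text{ an entry}).
\]
The matrix $M$ is an $h\times h$ array of $m\times m$ blocks. Block $(i,i')$ depends on $x_e$ only through $x_e^{i-i'}$, so $M$ is block Toeplitz. The constant coefficient of $\det M$ in $z$ is not identically zero, because $M=I$ at $\beta=0$.

{\bf Minors.} Fix a set $E$ of $\ell$ exits and a set $E'$ of $\ell$ entries. Let $\Gamma$ have rows indexed by $E$ and the atoms, columns indexed by $E'$ and the atoms, and entries $\Gamma_{ee'}=\mathbf a_e\mathbf b_{e'}-[e=e']$. Let $\mathbf A$ and $\mathbf B$ collect the rows and columns of the atoms, so that $M=I-\mathbf{BA}$. We have $\det M=\det(I-\mathbf{AB})$ and $M^{-1}=I+\mathbf B(I-\mathbf{AB})^{-1}\mathbf A$. Taking the Schur complement of the atom block gives
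\begin{equation}\label{eq:schur}
\det\Gamma=\pm\det M\cdot\det T_{E,E'}.
\end{equation}

Expand $\det\Gamma$ by multilinearity in its columns. A term chooses a junction for each entry of $E'$. For each atom it chooses either a junction or the term $-[e=e']$, which deletes that atom's row and column. Distinct choices have distinct monomials in $\beta$, so they cannot cancel. The power of $z$ is the total cost of the choice.

The remaining factor is a determinant whose $(e,e')$ entry vanishes unless $e'$ enters the junction that $e$ leaves. It is zero unless every junction is balanced. If all are balanced it equals, up to sign,
\[
\prod_J\det\big[v(x_e^{-1})^\top v(x_{e'})\big]_{e\text{ leaves }J,\ e'\text{ enters }J}.
\]
A factor of order more than $h$ vanishes. Consider a factor of order $t\le h$, with rows $e_1,\dots,e_t$ and columns $e'_1,\dots,e'_t$. No element both enters and leaves $J$, so these $2t$ elements are distinct. By Cauchy--Binet, the monomial $\prod_i(x_{e'_i}/x_{e_i})^{i-1}$ has coefficient $1$, and the factor is nonzero.

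Hence the powers of $z$ in $\det\Gamma$ are exactly the costs of routings that use the entries $E'$ and the exits $E$.

{\bf Ranks.} Substitute independent uniform nonzero elements of a field $\F$ of characteristic $2$ for all $x_e$ and $\beta_{eJ}$. We need $k+2$ Laurent polynomials to stay nonzero. One is the constant coefficient of $\det M$. The others are the coefficients of $z^{\mathrm{cost}}$ in $\det\Gamma$, for one optimal routing for each of $V,V_1,\dots,V_k$. After clearing denominators their degrees are polynomial in $N$ and $K$. By the Schwartz--Zippel lemma, a field of polynomial size keeps them all nonzero with probability at least $99/100$. Then $\det M$ is a unit of $\F[[z]]$.

Let $R=\F[z]/(z^W)$. Consider any matrix over $\F[[z]]$, and let $\nu_\ell$ be the least order in $z$ of its $\ell\times\ell$ minors, with $\nu_0=0$. If its Smith form has exponents $\mu_1\le\mu_2\le\cdots$, then $\nu_\ell=\mu_1+\dots+\mu_\ell$. The map it defines on vectors over $R$ therefore has $\F$-rank
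\[
\sum_i(W-\mu_i)_+=\max_\ell\,(\ell W-\nu_\ell).
\]
Let $T_0$ consist of the rows of $T$ other than the probes, and let $T_j$ be the row of the probe of $j$. Substitution cannot lower the order of a minor. So by \eqref{eq:schur}, $T_0$ has $\F$-rank $V$, and appending $T_j$ raises this rank to $V_j$.

The ideal $T_j(\ker T_0)$ of $R$ thus has dimension $V_j-V$. It must equal $z^{\pi_j}R$, where $\pi$ is the minimizer in Lemma~\ref{lem:dual}. Choose $\chi\in\ker T_0$ uniformly. Then $T_j\chi$ is uniform in $z^{\pi_j}R$. It has order exactly $\pi_j$ except with probability $1/|\F|$, where the order of $0$ is taken to be $W$. A single random kernel vector therefore gives all $k$ prices.

{\bf Forming $M$.} For each pair of junctions and each power of $z$ below $W$, we need the sums $\sum_e\beta_{eJ}x_e^{i}$ for $|i|<h$, taken over the atoms of that class. They are the first $h$ Taylor coefficients in $t$ of $\sum_e\beta_{eJ}/(1-x_e^{\pm1}t)$. Add these fractions along a balanced tree and invert the denominator as a power series. Over all classes this costs $\tO(Nk+k^2hW)$ work and $\tO(1)$ depth.

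{\bf Inverting $M$.} Let $Z_0$ be the block down-shift, and let $Z_1$ be the cyclic block down-shift. Since $M$ is block Toeplitz, $Z_1M-MZ_0$ is supported on the first block row and the last block column. So it factors explicitly as $GG'$, with inner dimension $2m$.

Put $P=M^{-1}G$ and $Q=G'M^{-1}$. Then $M^{-1}Z_1-Z_0M^{-1}=PQ$. Iterating this identity and using $Z_0^h=0$ gives
\begin{equation}\label{eq:disp}
M^{-1}=\sum_{i=0}^{h-1}Z_0^{\,i}\,PQ\,Z_1^{-i-1}.
\end{equation}
Multiplying $M$, or a sum of the form \eqref{eq:disp}, by a matrix with $O(K)$ columns takes at most two block convolutions. The same holds on the left, for $O(K)$ rows. Each convolution is a product of $O(K)\times O(K)$ matrices of bivariate polynomials, of degrees $O(h)$ and $O(W)$. By Kronecker substitution and Fact~\ref{fact:la}, it costs $\tO(K^\omega hW)$ work and $\tO(1)$ depth.

We find $P$ and $Q$ modulo $z$ by one dense inversion, in $\tO((kh)^\omega)$ work. Suppose $\tilde P$ and $\tilde Q$ are correct modulo $z^t$. Inserting them into \eqref{eq:disp} represents a matrix $\Omega\equiv M^{-1}\pmod{z^t}$. Replace them by
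\[
\tilde P+\Omega(G-M\tilde P)\qquad\text{and}\qquad\tilde Q+(G'-\tilde QM)\Omega.
\]
The new errors are $(I-\Omega M)(\tilde P-P)$ and $(\tilde Q-Q)(I-M\Omega)$, which vanish modulo $z^{2t}$. After $\lceil\log_2W\rceil$ rounds, \eqref{eq:disp} gives $T$ modulo $z^W$. These steps take $\tO(K^\omega hW)$ work in total.

Finally, $T_0$ is a matrix over $\F$ with at most $KW$ rows and columns. Fact~\ref{fact:la} gives a basis of its kernel, and hence $\chi$, in $\tO((KW)^\omega)$ work and $\tO(1)$ depth.
\end{proof}

\subsection{Sampling}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Each statistic is a sum of independent variables in $[0,1]$. Bernstein's inequality gives
\[
\Pr\big[|Z-\mathbb{E}Z|>\eta(\mathbb{E}Z+K)\big]\le2e^{-\eta^2K/3}\le2\,(16(W+1))^{-k}.
\]
There are at most $(W+1)^k4^k$ statistics. All of them are accurate except with probability $2\cdot4^{-k}\le1/8$.

A difference of two independent Gumbel variables is logistic, so it exceeds $\Lambda$ in absolute value with probability at most $2e^{-\Lambda}$. There are at most $Nk\le2k^3K$ such differences. By \eqref{eq:Lambda}, none is that large except with probability $\eta\le1/8$. In that event, $B\ge\Lambda/\eta$ gives $0\le w'_{al}\le w_{al}+2B+1\le w_{al}+3B$.
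\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\phi_{ij}$ be the value $\phi_a(\pi)$ would have for an atom drawn from piece $(i,j)$. We first show that
\begin{equation}\label{eq:outside}
Y_{ij}<X_{ij}\quad\Longrightarrow\quad\phi_{ij}=0.
\end{equation}
Suppose some head $l$ has positive gain for such a piece. By \eqref{eq:kernel}, pieces of column $j$ with total $Y$-mass at least $2F$ have positive gain. Statistic (b) then shows that at least $(2-3\eta)K>K$ atoms with tail $j$ have $\phi_a(\pi)>0$.

Lower by one every coordinate of $\pi$ that exceeds $\pi_j$. The new vector lies in $\Pi$. The supply term of $D$ does not grow, and the demand term grows by at most $K$. No $\phi_a$ grows, because a price difference that increases remains nonpositive. For an atom with tail $j$, every head of positive gain has been lowered. So more than $K$ of the terms $\phi_a$ fall by one. This contradicts the minimality of $\pi$ and proves \eqref{eq:outside}.

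The vectors $p$ and $q$ have disjoint supports, so rounding them loses at most $k$ units in all. By \eqref{eq:outside} and statistic (a),
\[
\ip{p}{\pi}+\ip{q}{W\1-\pi}+\sum_{i,j}X_{ij}\phi_{ij}
\le\frac{u\,\big(D(\pi)+kW+\eta KW\big)}{1-\eta}
\le\frac{\frac14+2\eta}{1-\eta}\,FW\le\frac{FW}2.
\]
Now apply \eqref{eq:gain} with $\Delta=\delta\pi$. The maximum there is at most $\delta\phi_{ij}$, since the plain costs were rounded down. Also $-\ip{b}{\pi}=FW-\ip{p}{\pi}-\ip{q}{W\1-\pi}$. The dual objective therefore grows by at least $\delta FW/2=\lambda F/2$.
\end{proof}

\subsection{From Sampled Prices to a Flow}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Some optimal solution of the plain instance uses at most $\min\{N,kK\}\le KH$ atoms. Hence
\[
V'\ge V-3B\cdot KH>KW/8.
\]
Fix an optimal solution $(\hat f,p',q')$ of the noisy instance. Its costs are nonnegative, so $\|p'\|_1=\|q'\|_1>K/8$. Since $up'\le p$ and $uq'\le q$,
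\begin{equation}\label{eq:progress}
\big\|b-\tfrac u2\dv\hat f\big\|_1=2F-u\|q'\|_1\le\tfrac{15}8F.
\end{equation}

We next compare $u\hat f$ with $f$ across a cut $S$. The noisy gain of head $l$ for an atom $a$ with tail $j$ is $\theta_l+(\xi_{al}-\xi_{aj})/\eta$, rounded down. By Lemma~\ref{lem:dual}, each atom takes a head of largest gain. So an atom with tail in $S$ leaves $S$ whenever $m_a(S^c)>m_a(S)+1$, and only if $m_a(S^c)\ge m_a(S)-1$. Thus $\hat f^{\mathrm{out}}(S)$ lies between statistics (d) and (c).

For fixed prices and a fixed piece $(i,j)$, put $\sigma=\sum_{l\notin S}\sigma_{ij}(l)$. The Gumbel-max identity gives
\[
\Pr[m_a(S^c)+t\ge m_a(S)]=\frac{\sigma e^{\eta t}}{1-\sigma+\sigma e^{\eta t}}.
\]
For $t=\pm1$ this is within a factor $e^{\eta}$ of $\sigma$. Let $\tilde f_{jl}=\sum_iY_{ij}\sigma_{ij}(l)$ for $j\ne l$. The means of statistics (c) and (d) are then within a factor $e^\eta$ of $\tilde f^{\mathrm{out}}(S)/u$. A good sample is accurate for all prices at once, and in particular for our $\pi$. Therefore
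\[
|u\hat f^{\mathrm{out}}(S)-\tilde f^{\mathrm{out}}(S)|\le3\eta\tilde f^{\mathrm{out}}(S)+\eta F.
\]

A move that violates \eqref{eq:offer} has $\theta_l<-B$, and so $\sigma_{ij}(l)\le e^{-\Lambda}$. By \eqref{eq:Lambda}, the total mass of $\tilde f-f\ge0$ is at most $2k^3Fe^{-\Lambda}\le\eta F$. It follows that
\[
|u\hat f^{\mathrm{out}}(S)-f^{\mathrm{out}}(S)|\le3\eta f^{\mathrm{out}}(S)+3\eta F.
\]
Apply this to $S$ and to $S^c$. The vector $e=\dv f-u\dv\hat f$ sums to zero and satisfies
\[
|e(S)|\le3\eta\,\kappa(S)+6\eta F\qquad\text{for all }S\subseteq[k].
\]

Consider sending $e_+$ to $(-e)_+$ under capacities $3\eta\kappa$. By the max-flow min-cut theorem, all but $6\eta F$ can be sent. So $e=e_1+e_0$, where $|e_1(S)|\le3\eta\kappa(S)$ for all $S$ and $\|e_0\|_1\le12\eta F$. Take
\[
d^*=-\tfrac12e_1,\qquad e^*=b-\tfrac u2\dv\hat f-\tfrac12e_0.
\]
Their sum is $d$, and \eqref{eq:progress} gives the bound on $\|e^*\|_1$.
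\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remainder}]
Compute the hierarchy of Fact~\ref{fact:route}. We make two passes over it.

Going up, let $\mathrm{in}(\{j\})=d_j$ at a leaf, and let $\mathrm{in}(S)$ be the sum of $\mathrm{out}(S')$ over the children $S'$ of any other set $S$. Let $\mathrm{out}(S)$ be the projection of $\mathrm{in}(S)$ onto $[-\rho\kappa(S),\rho\kappa(S)]$. This interval contains $d^*(S)$, so
\[
|\mathrm{in}(S)-\mathrm{out}(S)|+|\mathrm{out}(S)-d^*(S)|=|\mathrm{in}(S)-d^*(S)|.
\]
The right side is $|e^*_j|$ at the leaf $\{j\}$. At other sets it is at most $\sum_{S'}|\mathrm{out}(S')-d^*(S')|$. Summing over the hierarchy gives
\begin{equation}\label{eq:tree}
\sum_S|\mathrm{in}(S)-\mathrm{out}(S)|\le\|e^*\|_1.
\end{equation}

Going down, we choose values $\mathrm{fin}(S)$ between $0$ and $\mathrm{out}(S)$, such that each non-leaf value is the sum of the children's values. At the root $\kappa([k])=0$, so $\mathrm{fin}=\mathrm{out}=0$. A chosen value $\mathrm{fin}(S)$ lies between $0$ and $\mathrm{in}(S)$. We can therefore reach it by scaling down the values $\mathrm{out}(S')$ that have the sign of $\mathrm{in}(S)$, and keeping the others. All changes have the same sign, so
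\[
\sum_{S'}|\mathrm{out}(S')-\mathrm{fin}(S')|=|\mathrm{in}(S)-\mathrm{out}(S)|+|\mathrm{out}(S)-\mathrm{fin}(S)|.
\]
Let $d'_j=\mathrm{fin}(\{j\})$. At the leaf $\{j\}$, the right side of the last display equals $|d_j-d'_j|$. Summing again shows that $\|d-d'\|_1$ equals the left side of \eqref{eq:tree}.

Moreover $|d'(S)|=|\mathrm{fin}(S)|\le\rho\kappa(S)$ throughout the hierarchy, so Fact~\ref{fact:route} routes $d'$. Both passes have depth $\tO(1)$, because the hierarchy has polylogarithmic height.
\end{proof}

\section{Missing proofs from Section~\ref{sec:round}}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Assume $F=F(X)>0$. Scale each overfull column down to its demand. This removes a mass $e_i$ from each row $i$, with $\sum_ie_i=F$. Add $eq^\top/F$, where $q=(c-X^\top\1)_+$. The result is in $\urc$. The added mass is $F$, and costs at most $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
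Let $\zeta$ be the largest power of two with $nk\zeta\le\epsilon/400$. Round each entry down to a multiple of $\zeta$. Set aside each row's remainder on one sink of zero slack. This does not increase $\ip{s}{X}$, and increases the excess by at most $nk\zeta$.

Suppose the entries not yet set aside are multiples of $\zeta$. The odd multiples form a bipartite graph. Take a spanning forest of it, and choose a subset of the forest whose removal makes all degrees even. Such a subset is found from the degree parities of subtrees. Set aside $\zeta$ from each of these at most $n+k$ entries.

The other odd entries decompose into closed trails of even length. Along each trail, add and subtract $\zeta$ alternately, in the direction that does not increase $\ip{s}{X}$. This preserves nonnegativity and all marginals. The entries not set aside are now multiples of $2\zeta$.

Double $\zeta$ and repeat. Once $\zeta>1$ nothing remains, and the entries set aside form $X'$. There are $O(\log(nk/\epsilon))$ rounds. Each uses a spanning forest, subtree sums and list ranking, which take nearly linear work and polylogarithmic depth.
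\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Divide masses and costs by $U$, and apply Theorem~\ref{thm:main} with $\epsilon=1/(4U^2)$. In the original units this gives a plan of cost at most $\opt+1/4$.

Let $\zeta$ be the largest power of two with $nkU\zeta\le1/4$. Round the entries down to multiples of $\zeta$. Restore the marginals by the northwest corner rule, which takes two prefix sums and a merge. All entries are now multiples of $\zeta$, and the cost is at most $\opt+1/2$.

Run the trail rounding of Lemma~\ref{lem:sparse}, with $C$ in place of $s$, until $\zeta=1$. The marginals are integers, so while $\zeta<1$ every vertex meets an even number of odd entries. Nothing is set aside. We obtain an integral plan of cost at most $\opt+1/2$. It is optimal because $\opt$ is an integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
Compute a maximal independent set of the graph that joins points at distance at most $\epsilon$. This takes $\tO(n^2)$ work and $\tO(1)$ depth, and gives $k\le P$ centers. Move the demand of each point to a center within distance $\epsilon$, which changes $\opt$ by at most $\epsilon$. Solve the resulting $n\times k$ instance to error $\epsilon$ by Theorem~\ref{thm:main}. Then split each center's column among its points in proportion to their demands, at a further cost of at most $\epsilon$.
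\end{proof}

\end{document}
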